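\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Zeros of unique nonnegative matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The factors of a unique nonnegative matrix factorization must contain zeros. Krone and Kubjas proved that an infinitesimally rigid factorization of size $r$ has at least $r^2-r+1$ zeros, and obtained the same bound for unique factorizations under a Kruskal rank hypothesis. We strengthen their count to a system of inequalities that is necessary and sufficient: it describes exactly how many zeros the columns of the first factor and the rows of the second factor can have in an infinitesimally rigid factorization, or in a generic unique one. We then show, with no hypothesis on rank, Kruskal rank or genericity, that a unique factorization has at least $\lfloor r^2/2\rfloor+2$ zeros. Using stress matrices, we construct unique factorizations with only $\frac23r^2+O(r)$ zeros, and we show that the minimum for $r=4$ is $11$. Finally, we determine all zero counts of unique completely positive factorizations of rank $r$. The minimum is exactly $2r-2$, although infinitesimal rigidity requires $\binom r2+1$ zeros.
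\end{abstract}

\section{Introduction}

A nonnegative factorization of size $r$ writes a matrix as a product $AB$ with $A\in\R^{m\times r}_{\geq0}$ and $B\in\R^{r\times n}_{\geq0}$. In applications, the columns of $A$ are read as the parts from which the data are assembled~\cite{LS}. This reading presupposes that the factorization is unique up to scaling and reordering the parts. Uniqueness is caused by zeros in the factors, so it is natural to ask how many zeros it requires and how they can be distributed.

Sufficient conditions for uniqueness have been based on separability, starting with Donoho and Stodden~\cite{DS}, and on the sufficiently scattered condition of Huang, Sidiropoulos and Swami~\cite{HSS}. For more recent criteria, see Gillis and Rajk\'o~\cite{GR} and Wang and Yuan~\cite{WY}. The classical necessary condition, due to Laurberg et al.~\cite{Lau}, is that the supports of the columns of $A$ are pairwise incomparable, and likewise for the rows of $B$. It forces $2r$ zeros.

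Krone and Kubjas~\cite{KK} introduced infinitesimal, local and global rigidity of factorizations with $\rank AB=r$, global rigidity being the same as uniqueness. They proved that an infinitesimally rigid factorization has at least $r^2-r+1$ zeros \cite[Theorem~3.4]{KK}. They deduced that a unique factorization either has this many zeros or has a rigidity matrix of deficient Kruskal rank \cite[Corollary~4.10]{KK}. The second alternative gives no bound on the number of zeros, and it cannot be dropped, because they found a unique factorization of size four with $12$ zeros \cite[Example~4.11]{KK}. To our knowledge, $2r$ has remained the best unconditional lower bound. The conditions of \cite[Theorem~3.4]{KK} are also not sufficient for a zero pattern to have an infinitesimally rigid realization. As reported in \cite[Appendix~A]{KK}, Chen found a stronger necessary condition in his Master's thesis and conjectured that it is sufficient. We know this work only through that report, and the necessity of our inequalities for infinitesimal rigidity may overlap with it.

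Our first aim is to turn the count of Krone and Kubjas into a characterization. Let $p_j$ be the number of zeros in column $j$ of $A$ and $q_i$ the number of zeros in row $i$ of $B$. We prove that $(p,q)$ occurs for an infinitesimally rigid factorization if and only if
\begin{equation}\label{eq:count}
\sum_{i\in\alpha}q_i+\sum_{j\in\beta}p_j>|\alpha||\beta|-|\alpha\cap\beta|
\qquad\text{for all }\alpha,\beta\subseteq[r]\text{ not both empty}.
\end{equation}
The same inequalities characterize the zero counts of generic unique factorizations (Theorem~\ref{thm:counts}). The bound $r^2-r+1$ is the case $\alpha=\beta=[r]$. We derive this from a finer result in which the matrix $A$ is prescribed entirely (Theorem~\ref{thm:onefactor}). That result also classifies the realizable zero patterns in which $A$ is arbitrary and each column of $B$ has at most one zero (Corollary~\ref{cor:patterns}). We do not classify arbitrary zero patterns.

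Our second aim is to find out what remains true without any hypothesis. We show that every unique factorization, of any rank, satisfies~\eqref{eq:count} for disjoint $\alpha$ and $\beta$ (Theorem~\ref{thm:lower}). For the opposite direction we define stress matrices of factorizations, which Krone and Kubjas suggested should exist, and use them to construct examples. If $z(r)$ is the least number of zeros in a unique factorization of size $r$, the outcome is
\[
\left\lfloor\frac{r^2}{2}\right\rfloor+2\;\leq\;z(r)\;\leq\;\frac23\,r(r+10),
\qquad z(4)=11
\]
(Theorem~\ref{thm:z} and Proposition~\ref{prop:four}). Thus uniqueness always requires quadratically many zeros, but the bound $r^2-r+1$ fails by a constant factor. The leading constant of $z(r)$ is left open.

For completely positive factorizations $AA^T$ we obtain the exact answer. Here the sufficiently scattered condition requires $r-1$ zeros in each column~\cite{HSS}, and infinitesimal rigidity requires $\binom r2+1$ zeros in total \cite[Theorem~6.3]{KK}. We prove that a unique factor of rank $r$ with $p_j$ zeros in column $j$ exists if and only if all $p_j$ are positive and at most two of them equal one (Theorem~\ref{thm:cp}). In particular, the minimum number of zeros is $2r-2$.

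The paper is organized as follows. Section~\ref{sec:prelim} contains definitions and basic lemmas. Section~\ref{sec:inf} treats infinitesimally rigid and generic factorizations. Section~\ref{sec:loc} gives the unconditional bound, stress matrices and the constructions. Section~\ref{sec:cp} treats the symmetric case.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rigid factorizations}

Throughout, $2\leq r\leq\min(m,n)$, and a \emph{factorization} of size $r$ is a pair $(A,B)\in\R^{m\times r}_{\geq0}\times\R^{r\times n}_{\geq0}$. It has \emph{full rank} if $\rank A=\rank B=r$. In that case every size-$r$ factorization of $AB$ has the form $(AC,C^{-1}B)$, where $C$ is unique and depends linearly on the first factor.

For $\alpha\subseteq[r]$, let $A_\alpha$ consist of the columns of $A$ indexed by $\alpha$, and let $B_\alpha$ consist of the rows of $B$ indexed by $\alpha$. We call the vectors $p,q$ from the introduction the \emph{zero counts} of $(A,B)$, and write $p(\beta)=\sum_{j\in\beta}p_j$ and $q(\alpha)=\sum_{i\in\alpha}q_i$. The all-ones vector is $\one$, and $\inner{\cdot,\cdot}$ is the entrywise inner product of matrices.

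Let $H$ be the space of real $r\times r$ matrices with zero diagonal. Each zero $s$ of the factorization defines a linear functional on $r\times r$ matrices:
\[
\ell_s(D)=(AD)_{kj}\ \text{ if $s$ is the zero }A_{kj},
\qquad
\ell_s(D)=-(DB)_{il}\ \text{ if $s$ is the zero }B_{il}.
\]
The first involves only the off-diagonal entries of column $j$ of $D$, and the second only those of row $i$. The cone of infinitesimal motions, taken modulo scalings, is
\[
W=\{D\in H:\ell_s(D)\geq0\text{ for all zeros }s\}.
\]

\begin{definition}[\cite{KK}]
A factorization $(A,B)$ is \emph{globally rigid}, or \emph{unique}, if every size-$r$ factorization of $AB$ equals $(AP,P^{-1}B)$ for a scaled permutation matrix $P$. It is \emph{locally rigid} if every factorization of $AB$ sufficiently close to $(A,B)$ equals $(A\Lambda,\Lambda^{-1}B)$ for a diagonal matrix $\Lambda$. It is \emph{infinitesimally rigid} if it has full rank and $W=\{0\}$.
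\end{definition}

Infinitesimal rigidity implies local rigidity \cite[Proposition~4.2]{KK}; this is also the case $\Omega=0$ of Proposition~\ref{prop:stress}. The condition $W=\{0\}$ says that $\min_s\ell_s<0$ on the unit sphere of $H$, so it survives small changes of the nonzero entries.

A locally or globally rigid factorization has no zero column in $A$ and no zero row in $B$, since otherwise the matching row or column could be changed freely. In a globally rigid factorization the terms $A_iB_i$ are moreover distinct, since weight could be moved between equal terms. Hence a nearby factorization cannot involve a nontrivial permutation, and global rigidity implies local rigidity whatever the rank.

Part (b) of the next lemma is the condition of~\cite{Lau}; see also \cite[Section~3.1]{GR}.

\begin{lemma}\label{lem:basic}
Let $(A,B)$ be locally rigid.
\begin{enumerate}
\item[(a)] For every $\gamma\subseteq[r]$ with $|\gamma|\geq2$, the factorization $(A_\gamma,B_\gamma)$ is locally rigid.
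\item[(b)] The supports of the columns of $A$ are pairwise incomparable, and so are the supports of the rows of $B$. In particular, all $p_j$ and $q_i$ are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), extend a factorization of $A_\gamma B_\gamma$ by the remaining terms of $AB$. For (b), suppose that the support of $A_i$ is contained in that of $A_j$, where $i\neq j$. For small $t>0$, replace $A_j$ by $A_j-tA_i$ and $B_i$ by $B_i+tB_j$. This preserves nonnegativity and the product. It is not a scaling, because $B_i$ changes and $A_i\neq0$ does not. The argument for $B$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:few}
Given at most $d$ linear functionals on a real vector space of dimension $d\geq1$, there is a nonzero vector at which all of them are nonnegative.
\end{lemma}

\begin{proof}
Either the functionals vanish at a common nonzero vector, or they form a basis of the dual space.
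\end{proof}

\subsection{From local to global rigidity}

The following is a version of \cite[Corollary~4.7]{KK}. We include a proof because we need some freedom in the choice of the added entries.

\begin{lemma}\label{lem:extend}
Let $(A,B)$ be locally rigid and of full rank. If $E$ and $F$ are entrywise positive $r\times r$ matrices sufficiently close to $I$, then appending the rows of $E$ to $A$ and the columns of $F$ to $B$ gives a globally rigid factorization. Its zero counts are those of $(A,B)$.
\end{lemma}

\begin{proof}
Otherwise there are sequences $E_\nu,F_\nu\to I$ and invertible matrices $C_\nu$, none of them a scaled permutation matrix, such that
\[
AC_\nu\geq0,\qquad C_\nu^{-1}B\geq0,\qquad X_\nu:=E_\nu C_\nu\geq0,\qquad Y_\nu:=C_\nu^{-1}F_\nu\geq0.
\]
Scale the columns of $C_\nu$ so that $\one^TX_\nu=\one^T$. Then $\one^TY_\nu=\one^TE_\nu F_\nu$ is bounded. Along a subsequence, $X_\nu\to X$ and $Y_\nu\to Y$, where $X,Y\geq0$ and $XY=I$. A nonnegative matrix with nonnegative inverse and unit column sums is a permutation matrix. So $X$ is a permutation matrix and $C_\nu X^{-1}\to I$. By local rigidity, $C_\nu X^{-1}$ is eventually diagonal, which is a contradiction.
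\end{proof}

\section{Infinitesimally rigid factorizations}\label{sec:inf}

In this section we first fix $A$ and ask how many zeros are needed in each row of $B$. For $j\in[r]$ and $\alpha\subseteq[r]$, let $A[j,\alpha]$ be the submatrix of $A_\alpha$ formed by the rows $k$ with $A_{kj}=0$. Put
\begin{equation}\label{eq:d}
d_A(\alpha)=\sum_{j=1}^r\bigl(|\alpha\setminus\{j\}|-\rank A[j,\alpha]\bigr).
\end{equation}
We will use Rado's theorem on independent transversals in its defect form~\cite{Rado,Perfect}: if $V_1,\ldots,V_N$ are subspaces of a finite-dimensional vector space, then the largest dimension spanned by vectors $v_1\in V_1,\ldots,v_N\in V_N$ is
\begin{equation}\label{eq:rado}
\min_{T\subseteq[N]}\Bigl(\dim\sum_{s\in T}V_s+N-|T|\Bigr).
\end{equation}

\begin{theorem}\label{thm:onefactor}
Let $A\in\R^{m\times r}_{\geq0}$ have rank $r$ and let $q\in\mathbb Z^r_{\geq0}$. There is an infinitesimally rigid factorization $(A,B)$ with $q_i$ zeros in row $i$ of $B$ for each $i$ if and only if
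\begin{itemize}
\item the supports of the columns of $A$ are pairwise incomparable, and
\item $q(\alpha)>d_A(\alpha)$ for every nonempty $\alpha\subseteq[r]$.
\end{itemize}
In that case $B$ can be chosen with at most one zero in each column.
\end{theorem}

\begin{proof}
Let $a_k^T$ be the rows of $A$. Let $S\subseteq H$ be the span of the matrices $a_ke_j^T$ with $A_{kj}=0$, and let $K$ be its orthogonal complement in $H$. Thus $K$ is the common kernel of the functionals $\ell_s$ that come from $A$. Counting column by column, we see that the matrices in $K$ supported on the rows $\alpha$ form a space $K(\alpha)$ of dimension $d_A(\alpha)$.

Suppose that $(A,B)$ is infinitesimally rigid. Lemma~\ref{lem:basic} gives the first condition, and also the second when $d_A(\alpha)=0$. On $K(\alpha)$, all $\ell_s$ vanish except possibly the $q(\alpha)$ functionals that come from $B_\alpha$. So when $d_A(\alpha)\geq1$, the second condition follows from Lemma~\ref{lem:few}.

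Conversely, assume both conditions. Let $N=q([r])$ and fix a map $s\mapsto i(s)$ from $[N]$ to $[r]$ that takes each value $i$ exactly $q_i$ times. We consider tuples $b=(b_1,\ldots,b_N)$ of real vectors in $\R^r$ such that entry $i(s)$ of $b_s$ is zero. Define
\[
f_s\in K^*,\quad f_s(D)=(Db_s)_{i(s)},\qquad\text{and}\qquad \Omega(b)=\sum_{s=1}^Ne_{i(s)}b_s^T\in H.
\]
Let $L$ be the linear space of tuples with $\Omega(b)\in S$, or equivalently with $\sum_sf_s=0$.

We first find a tuple in $L$ for which the $f_s$ span $K^*$, ignoring signs. Let $R_i\subseteq K^*$ be spanned by the coordinate functions of row $i$. As $b_s$ varies, $f_s$ runs through $R_{i(s)}$. Moreover $\sum_{i\notin\alpha}R_i$ is the annihilator of $K(\alpha)$, so it has dimension $\dim K-d_A(\alpha)$. Delete any one member of the family $(R_{i(s)})_{s\in[N]}$ and apply~\eqref{eq:rado} to the rest. Given a subfamily $T$, let $\alpha$ be the set of values $i$ that do not occur in $T$. If $\alpha$ is empty, the corresponding term of the minimum is at least $\dim K$. Otherwise it is at least
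\[
\dim K-d_A(\alpha)+q(\alpha)-1\geq\dim K.
\]
Hence, for a Zariski-generic tuple $b$, any $N-1$ of the $f_s$ span $K^*$. Each $f_s$ then occurs in some linear relation, so there is a relation in which all coefficients are nonzero. Multiplying each $b_s$ by its coefficient gives the desired tuple in $L$. It follows that the $f_s$ span $K^*$ on a nonempty Zariski-open subset of $L$. This subset is dense in $L$ in the Euclidean topology.

Next we take care of signs. Let $S^\circ$ be the set of combinations of the generators $a_ke_j^T$ of $S$ with all coefficients positive. This set is open in $S$. Let $L^\circ$ consist of the $b\in L$ such that $\Omega(b)\in S^\circ$ and each $b_s$ is positive outside position $i(s)$. Then $L^\circ$ is open in $L$. By the support condition, the sum $\Omega_0$ of all the generators has positive off-diagonal entries. So the tuple $b_s=\Omega_0^Te_{i(s)}/q_{i(s)}$ lies in $L^\circ$, and $L^\circ$ is nonempty.

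We can therefore choose $b\in L^\circ$ such that the $f_s$ span $K^*$. Let $B$ have the columns $b_s$ together with $r$ linearly independent positive columns. Since $\Omega(b)\in S^\circ$, the functionals $\ell_s$ of $(A,B)$ satisfy a linear relation with all coefficients positive. They must therefore all vanish at any $D\in W$. Thus $D\in K$ and $f_s(D)=0$ for all $s$, which gives $D=0$.
\end{proof}

The \emph{term rank} of a zero pattern is the largest number of nonzero positions with no two in the same row or column. It equals the rank of a generic matrix with that pattern. This makes the criterion purely combinatorial.

\begin{corollary}\label{cor:patterns}
Consider a zero pattern for $(A,B)$ with at most one zero in each column of $B$. It has an infinitesimally rigid realization if and only if the pattern of $A$ has term rank $r$ and the two conditions of Theorem~\ref{thm:onefactor} hold with term rank in place of rank in~\eqref{eq:d}.
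\end{corollary}

\begin{proof}
Necessity holds because rank is at most term rank. For sufficiency, apply Theorem~\ref{thm:onefactor} to a generic nonnegative $A$ with the given pattern. Positive columns of $B$ do not affect $W$, so we may adjust their number and reorder the columns to match the pattern. Since all $q_i$ are positive, the pattern of $B$ contains that of the invertible matrix $\one\one^T-I$. A small perturbation therefore gives $B$ rank $r$ and keeps $W=\{0\}$.
\end{proof}

We call a factorization \emph{generic} if it has full rank and its nonzero entries are algebraically independent over $\mathbb Q$.

\begin{theorem}\label{thm:counts}
For $p,q\in\mathbb Z^r_{\geq0}$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is an infinitesimally rigid factorization with zero counts $(p,q)$.
\item[(b)] There is a generic globally rigid factorization with zero counts $(p,q)$.
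\item[(c)] There is a generic locally rigid factorization with zero counts $(p,q)$.
\item[(d)] $q(\alpha)+p(\beta)>|\alpha||\beta|-|\alpha\cap\beta|$ for all $\alpha,\beta\subseteq[r]$ that are not both empty.
\end{enumerate}
\end{theorem}

\begin{proof}
(d)$\Rightarrow$(a). Taking $\alpha=\emptyset$ shows that all $p_j$ are positive. Let $A$ be a generic nonnegative matrix that has, for each $j$, exactly $p_j$ rows whose only zero is in position $j$, and no other rows. Then $A$ has rank $r$, its column supports are incomparable, and $\rank A[j,\alpha]=\min(p_j,|\alpha\setminus\{j\}|)$. Given $\alpha\neq\emptyset$, put $\beta=\{j:p_j<|\alpha\setminus\{j\}|\}$. Then
\[
d_A(\alpha)=|\alpha||\beta|-|\alpha\cap\beta|-p(\beta)<q(\alpha),
\]
and Theorem~\ref{thm:onefactor} applies.

(a)$\Rightarrow$(b). Perturb the nonzero entries to make the factorization generic. It remains infinitesimally rigid, hence locally rigid. Now apply Lemma~\ref{lem:extend} with generic $E$ and $F$.

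(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(d). Let $(A,B)$ be generic and locally rigid. We first show, by the constant rank argument of Asimow and Roth~\cite{AR}, that the $\ell_s$ do not all vanish at any nonzero $D\in H$. Let $\mathcal S$ be the linear space of real pairs $X=(A',B')$ that vanish at the zeros of $(A,B)$. For $X\in\mathcal S$, let $L_X$ be the linear map that sends $D\in H$ to the entries of $(A'D,-DB')$ at these zeros. Its minors are integer polynomials in the coordinates of $X$. By genericity, the rank of $L_X$ is maximal at $(A,B)$, and hence constant nearby.

Any $D\in\ker L_{(A,B)}$ therefore extends to a smooth function $D(X)\in\ker L_X$ near $(A,B)$. The vector field $X\mapsto(A'D(X),-D(X)B')$ is tangent to $\mathcal S$ and preserves the product $A'B'$. Its integral curve through $(A,B)$ consists, for small times, of nonnegative factorizations of $AB$. These are scalings of $(A,B)$. Since $A$ has rank $r$, differentiation shows that $D$ is diagonal, so $D=0$.

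Now fix $\alpha,\beta$. The matrices in $H$ supported on $\alpha\times\beta$ form a space $H(\alpha,\beta)$ of dimension $e=|\alpha||\beta|-|\alpha\cap\beta|$. If $e=0$, the inequality follows from Lemma~\ref{lem:basic}(b), so let $e\geq1$. Only the zeros of $A_\beta$ and $B_\alpha$ can give nonzero functionals on $H(\alpha,\beta)$. By the preceding paragraph, $q(\alpha)+p(\beta)\geq e$.

Suppose that equality holds. Send a small $D\in H(\alpha,\beta)$ to the entries of
\[
A(I+D)\qquad\text{and}\qquad(I+D)^{-1}B=B-D(I+D)^{-1}B
\]
at these $e$ zeros. This map has invertible derivative at $0$, so there are arbitrarily small $D$ for which all $e$ entries are positive. The columns of $A$ outside $\beta$ and the rows of $B$ outside $\alpha$ do not change. We obtain nonnegative factorizations of $AB$ arbitrarily close to $(A,B)$ with fewer zeros, contradicting local rigidity.
\end{proof}

\begin{example}
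Let $r=6$, $p=(1,1,1,4,4,5)$ and $q=(1,1,1,4,4,4)$. The pattern with these counts and one zero in each row of $A$ and each column of $B$ has $31=r^2-r+1$ zeros and satisfies both conditions of \cite[Theorem~3.4]{KK}. However, (d) fails for $\alpha=\beta=\{1,2,3\}$, so no pattern with these counts has an infinitesimally rigid realization.
\end{example}

\section{Locally rigid factorizations}\label{sec:loc}

\subsection{Necessary conditions without further hypotheses}

An infinitesimal motion need not come from an actual motion, which is why genericity was needed above. It does when $D^2=0$, since then $(I+tD)^{-1}=I-tD$. Linear spaces of such matrices are used in \cite[Section~5.2]{KK} to construct boundary examples. Here we use them to count zeros. The factorizations in this subsection may have any rank.

\begin{theorem}\label{thm:lower}
If $(A,B)$ is a locally rigid factorization of size $r$, then
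\[
q(\alpha)+p(\beta)>|\alpha||\beta|\qquad\text{for all disjoint nonempty }\alpha,\beta\subseteq[r].
\]
In particular, $A$ and $B$ have at least $\lfloor r^2/2\rfloor+2$ zeros in total.
\end{theorem}

\begin{proof}
Consider the linear space
\[
V=\{(X,Y)\in\R^{m\times\beta}\times\R^{\alpha\times n}:XB_\beta+A_\alpha Y=0\}.
\]
It contains $(A_\alpha D,-DB_\beta)$ for all $D\in\R^{\alpha\times\beta}$, so $\dim V\geq|\alpha||\beta|$ if $A_\alpha$ has independent columns. Matrices with independent columns are dense in $\R^{m\times\alpha}$, and a lower bound on the dimension of a kernel is a closed condition. Hence $\dim V\geq|\alpha||\beta|$ in all cases.

Suppose that $q(\alpha)+p(\beta)\leq|\alpha||\beta|$. By Lemma~\ref{lem:few}, there is a nonzero $(X,Y)\in V$ such that $X$ is nonnegative at the zeros of $A_\beta$ and $Y$ is nonnegative at the zeros of $B_\alpha$. Replace $A_\beta$ by $A_\beta+tX$ and $B_\alpha$ by $B_\alpha+tY$. For small $t>0$ the new factors are nonnegative. As $\alpha$ and $\beta$ are disjoint, the product changes by exactly $t(XB_\beta+A_\alpha Y)=0$.

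By local rigidity, the new factorization is $(A\Lambda,\Lambda^{-1}B)$ for a diagonal $\Lambda$. The columns of $A_\alpha$ and the rows of $B_\beta$ are nonzero and unchanged, so $\Lambda_{ii}=1$ for $i\in\alpha\cup\beta$. Hence $X=0$ and $Y=0$, a contradiction.

For the last claim, let $|\alpha|=\lfloor r/2\rfloor$ and $\beta=[r]\setminus\alpha$. Adding the inequalities for $(\alpha,\beta)$ and $(\beta,\alpha)$ counts each zero once and gives $2\lfloor r^2/4\rfloor+2=\lfloor r^2/2\rfloor+2$.
\end{proof}

The theorem also applies to approximate factorizations. If a loss function depends only on $AB$, then a minimizer that is isolated up to scalings is locally rigid.

One further inequality of~\eqref{eq:count} holds unconditionally. For positive matrices of rank three it follows from the work of Mond, Smith and van Straten~\cite{MSvS}; compare \cite[Examples~3.2 and~5.7]{KK}. We give a direct proof, which will be reused in Section~\ref{sec:cp}.

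\begin{lemma}\label{lem:three}
If $(A,B)$ is locally rigid and $|\gamma|=3$, then $p(\gamma)+q(\gamma)\geq7$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a) we may assume $r=3$. Suppose there are at most six zeros. By Lemma~\ref{lem:basic}(b), each column of $A$ has exactly one zero, and the other two entries in the row of that zero are positive. The same holds for $B^T$. By Lemma~\ref{lem:few}, there is a nonzero $D\in W$.

Read indices modulo $3$ and put $x_i=D_{i,i+1}$ and $y_i=-D_{i,i-1}$. The zero in row $i$ of $B$ and the zero in column $i-1$ of $A$ give, respectively,
\begin{equation}\label{eq:cycle}
y_i\geq c_ix_i\qquad\text{and}\qquad x_{i+1}\geq c_i'y_i,
\end{equation}
with $c_i,c_i'>0$. In the cyclic sequence $x_1,y_1,x_2,y_2,x_3,y_3$, a positive term is therefore followed by a positive term, and a negative term is preceded by a negative term. So all six terms are positive or all are negative. The off-diagonal entries of $D^2$ are the products $x_ix_{i+1}$ and $y_iy_{i-1}$, and hence are positive.

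It follows that the entry of $(Ae^{tD},e^{-tD}B)$ at a zero $s$ is $t\ell_s(D)+h_st^2+O(t^3)$ with $h_s>0$. These factorizations are strictly positive for small $t>0$, contradicting local rigidity.
\end{proof}

\subsection{Stress matrices}

To certify local rigidity when $W\neq\{0\}$, we adapt the prestress stability of Connelly and Whiteley~\cite{CW}. Second-order arguments also appear in \cite[Example~4.11]{KK} and, for positive semidefinite factorizations, in~\cite{DHKM}.

\begin{definition}
A \emph{stress} of $(A,B)$ assigns a number $\omega_s\geq0$ to each zero $s$ in such a way that $\sum_s\omega_s\ell_s=0$. Its \emph{stress matrix} $\Omega\in H$ is defined by
\[
\inner{\Omega,D}=\sum_{s\text{ in }A}\omega_s\ell_s(D)=-\sum_{s\text{ in }B}\omega_s\ell_s(D)\qquad\text{for all }D\in\R^{r\times r}.
\]
\end{definition}

\begin{proposition}\label{prop:stress}
Let $(A,B)$ have full rank. If it has a stress matrix $\Omega$ with $\inner{\Omega,D^2}<0$ for all nonzero $D\in W$, then it is locally rigid.
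\end{proposition}

\begin{proof}
Otherwise there are nondiagonal matrices $C_\nu\to I$ with $AC_\nu\geq0$ and $C_\nu^{-1}B\geq0$. After scaling columns, we may write $C_\nu=I+t_\nu D_\nu$ with $D_\nu\in H$, $\|D_\nu\|=1$ and $0<t_\nu\to0$. Pass to a subsequence with $D_\nu\to D$. The first-order terms of the entries at the zeros show that $D\in W$.

The two formulas for $\Omega$ give $\inner{\Omega,C_\nu}\geq0$ and $\inner{\Omega,C_\nu^{-1}}\geq0$. Since $\Omega$ has zero diagonal,
\[
0\leq\inner{\Omega,C_\nu+C_\nu^{-1}}=t_\nu^2\inner{\Omega,D_\nu^2}+O(t_\nu^3).
\]
Thus $\inner{\Omega,D^2}\geq0$, a contradiction.
\end{proof}

The next lemma lets us prescribe a stress matrix together with additional linear equations on the motions.

\begin{lemma}\label{lem:split}
Let $u\in\R^r_{\geq0}$ have its only zero in position $j$. Let $k\geq1$, and let $v_1,\ldots,v_{k-1}\in\R^r$ vanish in position $j$. Then there are $k$ nonnegative vectors, each with its only zero in position $j$, whose sum is $u$ and whose span is that of $u,v_1,\ldots,v_{k-1}$.
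\end{lemma}

\begin{proof}
Put $v_k=-(v_1+\cdots+v_{k-1})$ and take the vectors $u/k+\delta v_s$ for $s\in[k]$, with $\delta>0$ small.
\end{proof}

\begin{corollary}\label{cor:trace}
Let $p,q$ be vectors of positive integers. For each $j$, impose $p_j-1$ homogeneous linear equations on column $j$ of $D\in H$, and for each $i$, impose $q_i-1$ such equations on row $i$. Suppose that $\tr D^2>0$ for every nonzero solution whose row and column sums are zero. Then there is a locally rigid factorization of full rank with zero counts $(p,q)$ and with exactly one zero in each row of $A$ and each column of $B$.
\end{corollary}

\begin{proof}
For each $j$, apply Lemma~\ref{lem:split} to $\one-e_j$ and the coefficient vectors of the equations on column $j$. Use the resulting vectors as the rows of $A$. Construct the columns of $B$ in the same way from the equations on the rows. Both matrices have rank $r$, because $\one\one^T-I$ is invertible.

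The weights $\omega_s=1$ form a stress with stress matrix $\Omega=\one\one^T-I$. As these weights are positive, all $\ell_s$ vanish on $W$. So every $D\in W$ satisfies the given equations and has zero row and column sums. Hence $\inner{\Omega,D^2}=\one^TD^2\one-\tr D^2=-\tr D^2$, and Proposition~\ref{prop:stress} applies.
\end{proof}

\subsection{How few zeros suffice?}

Let $z(r)$ be the least number of zeros in a globally rigid factorization of size $r$. We begin with size four, where the example in~\cite{KK} has $12$ zeros.

\begin{proposition}\label{prop:four}
We have $z(4)=11$.
\end{proposition}

\begin{proof}
Theorem~\ref{thm:lower} gives $z(4)\geq10$. Suppose there are exactly $10$ zeros. For each two-element set $\alpha$ we have $q(\alpha)+p([4]\setminus\alpha)\geq5$, and the left sides for $\alpha$ and its complement add up to $10$. So equality always holds, and $q(\alpha)-p(\alpha)$ does not depend on $\alpha$. Then $q_i-p_i$ does not depend on $i$, so the numbers $p_i+q_i$ have the same parity. By Lemmas~\ref{lem:basic} and~\ref{lem:three}, they lie in $\{2,3\}$. Their sum is therefore $8$ or $12$, a contradiction.

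For the upper bound, take $p=(2,2,2,1)$ and $q=(1,1,1,1)$ in Corollary~\ref{cor:trace}. Reading the indices $1,2,3$ modulo $3$, impose $D_{j+1,j}=-2D_{j-1,j}$ for $j=1,2,3$. Put $t_j=D_{j-1,j}$. If the row and column sums vanish, then
\[
D_{4j}=t_j,\qquad D_{j4}=2t_{j-1}-t_{j+1},\qquad t_1+t_2+t_3=0.
\]
Consequently
\[
\tr D^2=2\sum_{j=1}^3\bigl(-2t_jt_{j+1}+t_j(2t_{j-1}-t_{j+1})\bigr)=-2\sum_{j=1}^3t_jt_{j+1}=t_1^2+t_2^2+t_3^2,
\]
which is positive unless $D=0$. Corollary~\ref{cor:trace} and Lemma~\ref{lem:extend} give a globally rigid factorization with $11$ zeros.
\end{proof}

For large $r$ we use a $4\times4$ building block, in which eight equations on twelve entries force $\tr D^2$ to be positive.

\begin{lemma}\label{lem:block}
Index the rows and columns of a real $4\times4$ matrix $D$ with zero diagonal by the group $G=(\mathbb Z/2)^2=\{0,g_1,g_2,g_3\}$. Suppose that $D\neq0$ and that, for all $x\in G$,
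\[
D_{x,x+g_1}+2D_{x,x+g_2}+2D_{x,x+g_3}=0,\qquad
2D_{x+g_1,x}+D_{x+g_2,x}-2D_{x+g_3,x}=0.
\]
Then $\tr D^2>0$.
\end{lemma}

\begin{proof}
Expand $D_{x,x+g_s}=\sum_\chi d_s(\chi)\chi(x)$ in the four real characters of $G$, and write $\chi_s=\chi(g_s)$. Then $D_{x+g_s,x}=\sum_\chi\chi_sd_s(\chi)\chi(x)$, so
\[
\tr D^2=4\sum_\chi\sum_{s=1}^3\chi_sd_s(\chi)^2.
\]
For each $\chi$, the vector $d=d(\chi)$ satisfies the two independent equations
\[
d_1+2d_2+2d_3=0,\qquad 2\chi_1d_1+\chi_2d_2-2\chi_3d_3=0.
\]
It is therefore a multiple of the vector $v$ in the following table.
\[
\begin{array}{c|cccc}
(\chi_1,\chi_2,\chi_3)&(+,+,+)&(+,-,-)&(-,+,-)&(-,-,+)\\\hline
v&(2,-2,1)&(6,2,-5)&(2,-6,5)&(2,2,-3)\\
\sum_s\chi_sv_s^2&9&7&7&1
\end{array}
\]
All entries of the last row are positive.
\end{proof}

\begin{theorem}\label{thm:z}
For every $r\geq2$,
\[
\left\lfloor\frac{r^2}{2}\right\rfloor+2\leq z(r)\leq\frac23\,r(r+10).
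\]
If $r\equiv1$ or $4\pmod{12}$, then $z(r)\leq\frac23r(r+2)$. For $r\geq3$, the upper bounds hold already for factorizations of strictly positive matrices of rank $r$.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. Let $v\geq r$ be the least integer congruent to $1$ or $4$ modulo $12$, so that $4\leq v\leq r+8$. By a theorem of Hanani~\cite{Han}, for such $v$ there is a family of four-element subsets of $[v]$, called blocks, that covers every pair exactly once. Each point lies in $(v-1)/3$ blocks.

Let $D$ be a $v\times v$ matrix with zero diagonal. Identify each block $\gamma$ with $G$, and impose the equations of Lemma~\ref{lem:block} on the principal submatrix $D_{\gamma\gamma}$. This puts $(v-1)/3$ equations on each row and each column of $D$. Since
\[
\tr D^2=\sum_{i\neq j}D_{ij}D_{ji}=\sum_\gamma\tr (D_{\gamma\gamma})^2,
\]
every nonzero solution has $\tr D^2>0$. Corollary~\ref{cor:trace} gives a locally rigid factorization of size $v$ and full rank, with $p_j=q_j=(v+2)/3$ for all $j$.

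Keep $r$ of its terms, using Lemma~\ref{lem:basic}(a), and apply Lemma~\ref{lem:extend}. The result is globally rigid, has full rank, and has $2r(v+2)/3$ zeros. Each row of $A$ and each column of $B$ has at most one zero, so $AB$ is strictly positive when $r\geq3$.
\end{proof}

\begin{question}
Does $z(r)/r^2$ converge, and if so, to which number in $[1/2,2/3]$?
\end{question}

\section{Symmetric matrices and completely positive factorizations}\label{sec:cp}

In this section $A\in\R^{n\times r}_{\geq0}$ has rank $r\geq2$, and $p_j$ is the number of zeros in its $j$th column. The real $n\times r$ matrices $X$ with $XX^T=AA^T$ are the matrices $AC$ with $C$ orthogonal. Following \cite[Section~6]{KK}, we call the factor $A$ \emph{locally rigid} if it is isolated among the nonnegative such $X$. We call it \emph{globally rigid} if every nonnegative such $X$ arises from $A$ by permuting columns. As before, uniqueness refers to factorizations of size $r$; for uniqueness among factorizations of all sizes, see~\cite{SM}.

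Infinitesimal motions are now skew-symmetric, so $D^2=-DD^T$. A stress matrix with few negative eigenvalues therefore blocks most motions at once, and linearly many zeros turn out to be enough.

\begin{theorem}\label{thm:cp}
For $p\in\mathbb Z^r_{\geq0}$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a globally rigid factor with zero counts $p$.
\item[(b)] There is a locally rigid factor with zero counts $p$.
\item[(c)] All $p_j$ are positive, and at most two of them are equal to one.
\end{enumerate}
In particular, the least number of zeros in a globally rigid factor of rank $r$ is $2r-2$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(a). We claim that appending the rows of a positive matrix $E$ close to $I$ makes a locally rigid $A$ globally rigid. Otherwise there are $E_\nu\to I$ and orthogonal matrices $C_\nu$, none of them a permutation matrix, with $AC_\nu\geq0$ and $E_\nu C_\nu\geq0$. A subsequence of the $C_\nu$ converges to a nonnegative orthogonal matrix, that is, to a permutation matrix $P$. Then $AC_\nu P^{-1}\to A$, contradicting local rigidity.

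(b)$\Rightarrow$(c). Suppose that the support of $A_i$ is contained in that of $A_j$, where $i\neq j$. Then we can replace these two columns by $A_i\cos t+A_j\sin t$ and $A_j\cos t-A_i\sin t$ for small $t>0$, contradicting local rigidity. So the supports are incomparable, and all $p_j$ are positive.

Suppose that three columns have exactly one zero each. These columns form a locally rigid factor by themselves, so we may assume $r=3$. The three zeros lie in different rows. By Lemma~\ref{lem:few}, there is a nonzero skew-symmetric $3\times3$ matrix $D$ such that $AD$ is nonnegative at the three zeros. In the notation of Lemma~\ref{lem:three} we have $y_i=x_{i-1}$, and the second inequality in~\eqref{eq:cycle} becomes $x_{i+1}\geq c_i'x_{i-1}$. So the $x_i$ are all positive or all negative, and $D^2$ has positive off-diagonal entries. As in that lemma, $Ae^{tD}$ is strictly positive for small $t>0$. Since $e^{tD}$ is orthogonal, this contradicts local rigidity.

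(c)$\Rightarrow$(b). We may assume $p_j\geq2$ for $j\geq3$. On $\R^3$ consider the Euclidean norm $|\cdot|$ and the Lorentzian form
\[
[u,v]=u^T\operatorname{diag}(1,-1,-1)\,v.
\]
Choose $0<\kappa<1$ with $\kappa^2>\cos(2\pi/r)$. Put $\theta_j=2\pi j/r$ and
\[
\xi_j=(\kappa,\cos\theta_j,\sin\theta_j),\qquad w_j=(0,-\sin\theta_j,\cos\theta_j).
\]
Then $[\xi_i,\xi_j]>0$ for $i\neq j$, while $[\xi_j,\xi_j]=\kappa^2-1<0$ and $[w_j,\xi_j]=0$. For a parameter $\mu\geq1$ to be chosen below, let $x_1=\mu\xi_1$, $x_2=\mu\xi_2$, and $x_j=\xi_j$ for $j\geq3$. Let $\Omega$ be the symmetric matrix with zero diagonal and with $\Omega_{ij}=[x_i,x_j]>0$ for $i\neq j$.

The vector $v_j=([w_j,x_i])_{i\in[r]}$ vanishes in position $j$. By Lemma~\ref{lem:split}, for each $j$ there are $p_j$ nonnegative vectors whose only zero is in position $j$, whose sum is $\Omega e_j$, and whose span contains $v_j$ if $j\geq3$. Let $A$ have all these vectors as rows, together with $r$ linearly independent positive rows. Then $A$ has rank $r$ and zero counts $p$. For any $r\times r$ matrix $C$, the sum of the entries of $AC$ at the zeros of $A$ is $\inner{\Omega,C}$.

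Suppose that $A$ is not locally rigid. Then $A\exp(t_\nu D_\nu)\geq0$ for some $0<t_\nu\to0$ and skew-symmetric matrices $D_\nu$ of Frobenius norm one. We may assume $D_\nu\to D$. Since $\Omega$ is symmetric with zero diagonal,
\[
0\leq\inner{\Omega,\exp(t_\nu D_\nu)}=-\tfrac12t_\nu^2\inner{\Omega,D_\nu D_\nu^T}+O(t_\nu^3),
\]
so $\inner{\Omega,DD^T}\leq0$. Put $y_j=\sum_iD_{ij}x_i\in\R^3$. Then
\begin{equation}\label{eq:cp}
0\geq\inner{\Omega,DD^T}=\sum_j[y_j,y_j]-\sum_{i,j}[x_i,x_i]D_{ij}^2\geq\sum_j[y_j,y_j]+1-\kappa^2.
\end{equation}
We will reach a contradiction by showing that $\sum_j[y_j,y_j]\geq0$ when $\mu$ is large.

The entries of $AD$ at the zeros of $A$ are nonnegative, and their sum is $\inner{\Omega,D}=0$. So they all vanish. Hence $De_j$ is orthogonal to $\Omega e_j$, and also to $v_j$ if $j\geq3$. As $D_{jj}=0$, this says that
\[
[\xi_j,y_j]=0\ \text{ for all }j,\qquad[w_j,y_j]=0\ \text{ for }j\geq3.
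\]
For $j\geq3$ it follows that $y_j$ is a multiple of $(1,\kappa\cos\theta_j,\kappa\sin\theta_j)$. Therefore
\[
[y_j,y_j]=c\,|y_j|^2\ \text{ for }j\geq3,\qquad\text{where }c=\frac{1-\kappa^2}{1+\kappa^2}>0.
\]

It remains to bound $y_1$ and $y_2$. Write $u\odot v=uv^T+vu^T$. Skew-symmetry of $D$ gives $\sum_jx_j\odot y_j=\sum_{i,j}D_{ij}\,x_j\odot x_i=0$, that is,
\[
\xi_1\odot y_1+\xi_2\odot y_2=-\frac1\mu\sum_{j\geq3}\xi_j\odot y_j.
\]
If we identify vectors with linear forms, then $\odot$ is their product up to a factor of two. Since $\xi_1$ and $\xi_2$ are independent, unique factorization shows that the kernel of the linear map $(y_1,y_2)\mapsto\xi_1\odot y_1+\xi_2\odot y_2$ is spanned by $(\xi_2,-\xi_1)$. As $[\xi_1,\xi_2]\neq0$, this map is injective on the subspace $[\xi_1,y_1]=0$. Hence
\[
|y_1|^2+|y_2|^2\leq\frac{c'}{\mu^2}\sum_{j\geq3}|y_j|^2,
\]
where $c'$ depends only on $r$ and $\kappa$. Choose $\mu$ at the outset so that $\mu^2\geq c'/c$. Using $[y,y]\geq-|y|^2$, we obtain
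\[
\sum_j[y_j,y_j]\geq\Bigl(c-\frac{c'}{\mu^2}\Bigr)\sum_{j\geq3}|y_j|^2\geq0.
\]
This contradicts~\eqref{eq:cp}, so $A$ is locally rigid.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} L.~Asimow and B.~Roth. The rigidity of graphs. \emph{Trans. Amer. Math. Soc.}, 245:279--289, 1978.

\bibitem{CW} R.~Connelly and W.~Whiteley. Second-order rigidity and prestress stability for tensegrity frameworks. \emph{SIAM J. Discrete Math.}, 9:453--491, 1996.

\bibitem{DHKM} K.~Dawson, S.~Ho\c{s}ten, K.~Kubjas, and L.~Mets\"alampi. Uniqueness of size-2 positive semidefinite matrix factorizations. arXiv:2410.18891, 2024.

\bibitem{DS} D.~Donoho and V.~Stodden. When does non-negative matrix factorization give a correct decomposition into parts? In \emph{Advances in Neural Information Processing Systems 16}, 2004.

\bibitem{GR} N.~Gillis and R.~Rajk\'o. Partial identifiability for nonnegative matrix factorization. \emph{SIAM J. Matrix Anal. Appl.}, 44:27--52, 2023.

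\bibitem{Han} H.~Hanani. The existence and construction of balanced incomplete block designs. \emph{Ann. Math. Statist.}, 32:361--386, 1961.

\bibitem{HSS} K.~Huang, N.~D. Sidiropoulos, and A.~Swami. Non-negative matrix factorization revisited: uniqueness and algorithm for symmetric decomposition. \emph{IEEE Trans. Signal Process.}, 62:211--224, 2014.

\bibitem{KK} R.~Krone and K.~Kubjas. Uniqueness of nonnegative matrix factorizations by rigidity theory. \emph{SIAM J. Matrix Anal. Appl.}, 42:134--164, 2021. Numbering follows arXiv:1902.02868.

\bibitem{Lau} H.~Laurberg, M.~G. Christensen, M.~D. Plumbley, L.~K. Hansen, and S.~H. Jensen. Theorems on positive data: on the uniqueness of NMF. \emph{Comput. Intell. Neurosci.}, Article 764206, 2008.

\bibitem{LS} D.~D. Lee and H.~S. Seung. Learning the parts of objects by non-negative matrix factorization. \emph{Nature}, 401:788--791, 1999.

\bibitem{MSvS} D.~Mond, J.~Smith, and D.~van Straten. Stochastic factorizations, sandwiched simplices and the topology of the space of explanations. \emph{Proc. R. Soc. Lond. A}, 459:2821--2845, 2003.

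\bibitem{Perfect} H.~Perfect. A generalization of Rado's theorem on independent transversals. \emph{Proc. Cambridge Philos. Soc.}, 66:513--515, 1969.

\bibitem{Rado} R.~Rado. A theorem on independence relations. \emph{Quart. J. Math. Oxford Ser.}, 13:83--89, 1942.

\bibitem{SM} N.~Shaked-Monderer. On the number of CP factorizations of a completely positive matrix. arXiv:2009.12290, 2020.

\bibitem{WY} H.~Wang and M.~Yuan. Identifiability of nonnegative tensor decompositions via positive scattering. arXiv:2609.11606, 2026.

\end{thebibliography}

\end{document}
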